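\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\MMS}{\mathrm{mms}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title{Fair Division of a Graph Cannot Guarantee\\ More Than Half of the Maximin Share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximin share fairness when indivisible items are the vertices of a graph and every bundle has to be connected. On trees, all agents can receive their full maximin shares, and in the worst previously known instance they can still receive three quarters. We show that no fraction above one half can be guaranteed, even if the graph is planar and utilities are additive with values in $\{0,1\}$. For $n$ agents on general graphs we obtain the bound $1/2+O(1/n)$. It holds for a class of instances on which a moving knife achieves $n/(2n-1)$, so on this class both the constant and the order of the second term are tight. Moreover, for every $\eps>0$, a constant fraction of the agents may have to receive at most $1/2+\eps$ of their shares. Hence $1$-out-of-$(n+o(n))$ maximin shares cannot be guaranteed either. The negative results extend to graphical cake cutting.
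\end{abstract}

\section{Introduction}
A village decides to consolidate its farmland, so that each of its $n$ families ends up with one contiguous farm. The families disagree about the value of the plots. Each of them works out how it would split the land into $n$ contiguous farms if it had to choose last. The value it can secure in this way is its \emph{maximin share} (MMS). What fraction of these shares can the village council promise before it has seen the map and the valuations?

This is a question about the model of Bouveret et al.~\cite{BCEIP}, where items are vertices of a graph and bundles must be connected. They proved that the full share can be promised on trees but not on a cycle with eight vertices, and they raised the question of approximate guarantees. Without a graph, a fraction of $7/9$ is always attainable~\cite{HZ}. With a graph, the strongest negative result that we are aware of is an example on a cycle that rules out fractions above $3/4$~\cite{LT}. This left open the possibility that connectivity has little effect on the best guarantee. We show that it has a large effect.

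\smallskip
\noindent{\bf Our contribution\ }
Our main result is that \emph{no fraction greater than $1/2$ can be guaranteed}. We prove this in three forms.

First, for every large $n$ there is an instance with $n$ agents in which someone must receive at most $1/2+62/n$ of her share (Theorem~\ref{thm:main}). The graph has bounded treewidth and a Hamiltonian path, and no item is worth more than half of a share. Given the last two properties, moving a knife along the path yields $n/(2n-1)$ (Proposition~\ref{prop:knife}). Thus the optimal guarantee for such instances is $1/2+\Theta(1/n)$.

Second, the limit of $1/2$ applies to planar graphs, which model the division of land (Theorem~\ref{thm:planar}).

Third, it does not help to disregard a few agents. For every $\eps>0$ there is a $\delta>0$ such that, on graphs of bounded degree, $\delta n$ agents may have to receive at most $1/2+\eps$ of their shares (Theorem~\ref{thm:robust}). Consequently, the limit persists if shares are computed with a number of pieces that exceeds $n$ by a small constant factor (Corollary~\ref{cor:ordinal}).

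The negative results also hold for utilities in $\{0,1\}$ and for a divisible resource spread over the edges of a graph (Proposition~\ref{prop:small}). We do not prove a matching guarantee for all graphs; our results show that a guarantee of $1/2$ would be optimal.

Our starting point is the eight-vertex example of~\cite{BCEIP}. There every agent needs two items, so an allocation has to be one of the two perfect matchings of the cycle. We use the choice of a perfect matching as a decision that affects several further agents at once, in the spirit of public decision making~\cite{CFS}. Each agent would do well if all decisions went her way. However, the agents' wishes form an error-correcting code, so only a few of them can agree with most of the decisions.

\smallskip
\noindent{\bf Related work\ }
The maximin share was defined by Budish~\cite{Budish}. For additive utilities without constraints, Procaccia and Wang~\cite{PW} showed that the full share cannot always be attained and that $2/3$ of it can. Later improvements include $3/4$~\cite{GHSSY} and $7/9$~\cite{HZ}.

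The work closest to ours is that of Lonc and Truszczynski~\cite{LT}. For cycles they prove a guarantee of $(\sqrt5-1)/2$, together with the bound of $3/4$ mentioned above. Lonc~\cite{Lonc} obtains $1/(d-1)$ for graphs with no induced star with $d$ leaves. Bla\v{z}ej et al.~\cite{BDLPR} obtain $1/2$ for graphs whose blocks are cliques or cycles, and ask whether some positive constant works for all graphs.

Elkind et al.~\cite{ESS} study maximin shares for graphical cakes. They show that all agents can be satisfied if shares are computed with $n+f$ pieces, where $f$ is the size of a smallest feedback vertex set. Bei et al.~\cite{BHS} recently proved that $n$ pieces do not always suffice for additive utilities. Their stronger lower bounds use non-additive utilities. We show that a linear number of extra pieces is needed already in the additive case.

\section{Our Model}
We write $[k]=\{1,\dots,k\}$. An \emph{instance} $I$ consists of a connected graph $G=(V,E)$ of \emph{items}, a set $[n]$ of \emph{agents}, and a utility function $u_i:V\to\mathbb{R}_{\ge0}$ for each agent $i$. Utilities are additive: $u_i(X)=\sum_{v\in X}u_i(v)$. A \emph{valid allocation} $\pi$ gives each agent $i$ a bundle $\pi(i)\subseteq V$ that is empty or connected in $G$, so that the bundles are pairwise disjoint. Items may remain unallocated, which only strengthens the negative results.

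\begin{define}
Let $\Pi_d$ be the set of partitions of $V$ into $d$ connected pieces. The \emph{$1$-out-of-$d$ maximin share} of agent $i$ is
\[
\MMS_i^d(I)=\max_{(P_1,\dots,P_d)\in\Pi_d}\ \min_{j\in[d]}u_i(P_j).
\]
Her \emph{maximin share} is $\MMS_i(I)=\MMS^n_i(I)$. The \emph{ratio} of $I$ is
\[
\rho(I)=\max_{\pi\text{ valid}}\ \min_{i\in[n]}\frac{u_i(\pi(i))}{\MMS_i(I)}.
\]
\end{define}
We only consider instances in which all shares are positive. The ratio does not change when a utility function is rescaled, and it is convenient to make each share equal to $1$.

\section{Allocations and Perfect Matchings}
All of our instances are obtained from the following construction.

\begin{define}\label{def:scheme}
A \emph{scheme} consists of
\begin{itemize}\itemsep0pt
\item a simple graph $H$ with $2k$ vertices, called \emph{terminals};
\item a set $Z$ of further vertices, called \emph{collectors};
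\item pairwise disjoint sets $E_z\subseteq E(H)$, one for each $z\in Z$;
\item a positive integer $g$.
\end{itemize}
A \emph{demand} is a matching $D\subseteq\bigcup_{z\in Z}E_z$ such that $|D\cap E_z|=g$ for every $z\in Z$, and such that $H$ has a perfect matching disjoint from $D$.
\end{define}

Given a scheme, we build a graph $G$ from $H$ as follows. For each $z\in Z$ and $e\in E_z$, we subdivide $e$ by a new vertex $t_e$, called a \emph{token}, and join $t_e$ to $z$. We may also add \emph{spare edges}, each of which joins a collector to a terminal or to another collector. There are $n=k+|Z|$ agents. Each agent $i$ has a demand $D_i$, and her utility function is
\[
u_i(v)=\begin{cases}
1/2 & \text{if $v$ is a terminal},\\
1/g & \text{if $v=t_e$ for some $e\in D_i$},\\
0 & \text{otherwise.}
\end{cases}
\]
The graph $G$ will be connected in each of our applications. For the rest of this section, fix an instance $I$ of this form.

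\begin{lemma}\label{lem:share}
$\MMS_i(I)=1$ for every agent $i$.
\end{lemma}
\begin{proof}
We have $u_i(V)=k+|Z|=n$, so $\MMS_i(I)\le1$. Let $M$ be a perfect matching of $H$ disjoint from $D_i$. For each $e\in M$, form a piece from the two ends of $e$, together with $t_e$ if $e$ is subdivided. For each $z\in Z$, form a piece from $z$ and the tokens $t_e$ with $e\in E_z\setminus M$. These $n$ pieces are connected, they partition $V$, and each is worth $1$ to agent $i$.
\end{proof}

We call an agent \emph{happy} if her bundle is worth more than $1/2+1/g$ to her.

\begin{lemma}\label{lem:bundles}
The following statements hold in every valid allocation.
\begin{enumerate}\itemsep0pt
\item[(a)] If the bundle of a happy agent contains no collector, then it contains at least two terminals. If it contains exactly two, they are the ends of an edge $e$ of $H$, and the bundle contains $t_e$ whenever $e$ is subdivided.
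\item[(b)] A bundle with no terminal and exactly one collector $z$ is a subset of $\{z\}\cup\{t_e:e\in E_z\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The neighbors of a token $t_e$ with $e\in E_z$ are $z$ and the two ends of $e$. This proves (b), and shows that no two tokens are adjacent.

For (a), consider a bundle of agent $i$ that has no collector. If it has no terminal, it consists of at most one token and is worth at most $1/g$. If it has exactly one terminal, all of its other vertices are tokens adjacent to that terminal. Since $D_i$ is a matching, agent $i$ values at most one of them, so the bundle is worth at most $1/2+1/g$. Finally, suppose that it has exactly two terminals. A path between them inside the bundle has only tokens as inner vertices, and hence has at most one inner vertex. So this path is an edge of $H$ or a subdivided edge of $H$.
\end{proof}

\begin{lemma}\label{lem:rigid}
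Let $\pi$ be a valid allocation in which all agents are happy. Then there are a perfect matching $M$ of $H$ and pairwise distinct agents $i_z$, $z\in Z$, such that
\[
u_{i_z}(\pi(i_z))\le\frac{|(D_{i_z}\cap E_z)\setminus M|}{g}\qquad\text{for every } z\in Z.
\]
\end{lemma}
\begin{proof}
At most $|Z|$ bundles contain a collector, so at least $k$ bundles do not. By Lemma~\ref{lem:bundles}(a), each of these contains at least two of the $2k$ terminals. Hence there are exactly $k$ such bundles, each with exactly two terminals. They define a perfect matching $M$ of $H$, and they contain the tokens of all subdivided edges of $M$.

Each of the other $|Z|$ bundles has exactly one collector and no terminal. Let $i_z$ be the agent who receives $z$. By Lemma~\ref{lem:bundles}(b), her only other items are tokens $t_e$ with $e\in E_z\setminus M$.
\end{proof}

\section{No More Than One Half}
By Lemma~\ref{lem:rigid}, it remains to choose demands so that no perfect matching suits $|Z|$ different agents. We have no control over which agents receive the collectors, so this must hold for every choice of $|Z|$ agents.

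\subsection{General Graphs}

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ there is an instance $I$ with $n$ agents and
\[
\rho(I)\le\frac12+\frac{62}{n}.
\]
Its graph has a Hamiltonian path and treewidth at most $22$, and $u_i(v)\le\MMS_i(I)/2$ for every agent $i$ and every item $v$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[term/.style={circle,fill,inner sep=1.8pt},
tok/.style={draw,fill=white,inner sep=2.4pt},
col/.style={draw,circle,fill=gray!25,inner sep=1.5pt}]
\node[term,label=left:$a$] (a) at (0,0) {};
\node[term,label=right:$b$] (b) at (8,0) {};
\node[col] (z1) at (2.3,-1.9) {$z_1$};
\node[col] (z2) at (5.7,-1.9) {$z_2$};
\foreach \y/\d in {0.8/-0.6, 0/0.55, -0.8/0}{
  \draw[thick] (a)--(1.2,\y)--(6.8,\y)--(b);
  \foreach \x in {1.2,3.4,4.6,6.8}{\node[term] at (\x,\y) {};}
  \draw[gray] (z1)--(2.3+\d,\y);
  \draw[gray] (z2)--(5.7+\d,\y);
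  \node[tok] at (2.3+\d,\y) {};
  \node[tok] at (5.7+\d,\y) {};
}
\end{tikzpicture}
\caption{One switch and the collectors, drawn for $r=2$. Dots are terminals and squares are tokens. All switches are attached to the same collectors.}
\label{fig:switch}
\end{figure}

\begin{proof}
Let $r=20$, and write $n=61g+20+h$ with $0\le h\le60$. The collectors are $z_1,\dots,z_r$.

A \emph{switch} is a graph that consists of two vertices $a,b$ and three internally disjoint paths
\[
a,\ x_{\sigma,1},\ y_{\sigma,1},\ x_{\sigma,2},\ y_{\sigma,2},\ \dots,\ x_{\sigma,r},\ y_{\sigma,r},\ b\qquad(\sigma\in[3]);
\]
see Figure~\ref{fig:switch}. It has $6r+2=122$ vertices. We refer to the interior of path $\sigma$ as \emph{lane} $\sigma$, and set $e_{\sigma,s}=\{x_{\sigma,s},y_{\sigma,s}\}$.

In a perfect matching of a switch, $a$ is matched to some $x_{\sigma,1}$. This forces $y_{\sigma,s}$ to be matched to $x_{\sigma,s+1}$ for all $s<r$, and $y_{\sigma,r}$ to $b$. Each other lane $\sigma'$ must then be matched by the edges $e_{\sigma',1},\dots,e_{\sigma',r}$. Thus a switch has exactly three perfect matchings, which we call \emph{states} $1$, $2$ and $3$. The edge $e_{\sigma,s}$ is unmatched if and only if the state is $\sigma$.

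A switch also has a Hamiltonian path that uses all edges $e_{\sigma,s}$. This path runs through lane~1 to $b$, back through lane~2 to $a$, and then through lane~3.

Let $H$ consist of $g$ switches and, if $h>0$, a path on $2h$ further terminals. We link these parts in a chain, by joining the last vertex of the Hamiltonian path of each part to the first vertex of that of the next part. Each linking edge is a bridge of $H$ with an even number of terminals on both sides, so it belongs to no perfect matching. Hence the perfect matchings of $H$ correspond to the vectors $\xi\in[3]^g$ of states.

Write $e^c_{\sigma,s}$ for the edge $e_{\sigma,s}$ of switch $c$, and set
\[
E_{z_s}=\{e^c_{\sigma,s}: c\in[g],\ \sigma\in[3]\}.
\]
This is a scheme with $k=61g+h$, so it has $k+r=n$ agents. We give each agent $i$ a word $w_i\in[3]^g$ and set
\[
D_i=\{e^c_{w_i(c),s}:c\in[g],\ s\in[r]\}.
\]
This set is a matching with $g$ edges in each $E_{z_s}$. It is disjoint from the perfect matching with state vector $w_i$, so it is a demand.

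We claim that the words can be chosen so that
\begin{equation}\label{eq:code}
\text{no $\xi\in[3]^g$ agrees with the words of $20$ agents in more than $g/2$ positions each.}
\end{equation}
We use the standard random construction of list-decodable codes~\cite{Elias}. Choose the words independently and uniformly at random. For fixed $\xi$ and $i$, the number $A$ of positions in which $\xi$ and $w_i$ agree satisfies $\mathbb{E}[2^A]=(4/3)^g$. By Markov's inequality,
\[
\Pr[A>g/2]\le(4/3)^g\,2^{-g/2}=(8/9)^{g/2}.
\]
Since $3\cdot(8/9)^{10}<0.93$, the probability that \eqref{eq:code} fails is at most
\[
3^g\,n^{20}\,(8/9)^{10g}\le(61g+80)^{20}\cdot0.93^{\,g}.
\]
This is less than $1$ when $n$, and hence $g$, is large. Fix words that satisfy \eqref{eq:code}.

Suppose that some valid allocation makes all agents happy. Let $M$ be the matching given by Lemma~\ref{lem:rigid}, and let $\xi$ be its state vector. For all $i$ and $s$,
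\[
|(D_i\cap E_{z_s})\setminus M|=|\{c\in[g]:\xi(c)=w_i(c)\}|.
\]
So the words of the $20$ distinct agents $i_{z_1},\dots,i_{z_r}$ each agree with $\xi$ in more than $g/2$ positions, contradicting \eqref{eq:code}. By Lemma~\ref{lem:share}, for large $n$ we obtain
\[
\rho(I)\le\frac12+\frac1g\le\frac12+\frac{61}{n-80}\le\frac12+\frac{62}{n}.
\]

It remains to check the properties of the instance. No item is worth more than $1/2$. The Hamiltonian paths of the parts, joined by the linking edges, give a path in $G$ through all terminals and tokens. We add spare edges that extend it through $z_1,\dots,z_r$. Finally, each block of $G-Z$ is an edge or a subdivided switch. Hence $G-Z$ has treewidth $2$, and $G$ has treewidth at most $22$.
\end{proof}

For instances of this kind, the classical moving-knife argument gives a matching guarantee. We include the short proof for completeness.

\begin{prop}\label{prop:knife}
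If $G$ has a Hamiltonian path and $u_i(v)\le\MMS_i(I)/2$ for all $i$ and $v$, then
\[
\rho(I)\ge\frac{n}{2n-1}=\frac12+\frac1{4n-2}.
\]
\end{prop}
\begin{proof}
Rescale so that all shares equal $1$; then $u_i(V)\ge n$ for all $i$. Let $\alpha=n/(2n-1)$. In each round, take the shortest prefix of the remaining path that is worth at least $\alpha$ to some remaining agent, and give it to her. Every remaining agent values this prefix at less than $\alpha+1/2<2\alpha$. After at most $n-1$ rounds, the rest of the path is therefore worth at least $n-2\alpha(n-1)=\alpha$ to each remaining agent. So all $n$ rounds can be carried out.
\end{proof}

\subsection{Planar Graphs}\label{sec:planar}
The graph in Theorem~\ref{thm:main} is far from planar, since $20$ collectors are attached to every switch. In the plane we use only two such collectors. To make up for this we need switches with many states, and we assemble them from Boolean constraints. As in reductions to three-dimensional matching~\cite{DF}, a variable is represented by an even cycle.

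Suppose that we are given an integer $g$, a set of Boolean variables, and a set $Z$ of collectors. Each collector has a \emph{list} of literals, in which repetitions are allowed. Assume that each variable $x$ has $m_x\ge2$ occurrences in total. We define a \emph{Boolean scheme} as follows.

The graph $H$ is a disjoint union of cycles, with one cycle of length $2m_x$ for each variable $x$. The edges of each cycle are alternately called \emph{positive} and \emph{negative}. We split them into $m_x$ pairs of consecutive edges, and assign one pair to each occurrence of $x$. For an occurrence in the list of $z$, we put into $E_z$ the edge of its pair that has the sign of the literal. Note that $k$ is the total length of the lists.

A perfect matching of $H$ contains either all positive or all negative edges of each cycle. We regard $x$ as true if the negative edges of its cycle are matched. In this way perfect matchings correspond to truth assignments, and \emph{the edge of an occurrence is unmatched if and only if its literal is true}.

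If an assignment makes at least $g$ entries of every list true, then selecting $g$ true entries from each list gives a demand. Indeed, the selected edges lie in the complement of a perfect matching of $H$, and this complement is itself a matching.

To impose a clause $\ell\vee\ell'$, we add a \emph{clause collector} whose list has $g$ copies of $\ell$ and $g$ copies of $\ell'$. This list has at least $g$ true entries if the clause is satisfied, and none otherwise.

\begin{theorem}\label{thm:planar}
For every prime $p\ge11$ there is an instance $I$ on a planar graph with $10p^3+7p^2+2$ agents and
\[
\rho(I)\le\frac12+\frac{3}{2p}.
\]
\end{theorem}
\begin{proof}
Let $g=p$. For each $c\in[p]$ we introduce variables $x_{c,0},\dots,x_{c,p}$, as well as $y_{c,\sigma}$ and $y'_{c,\sigma}$ for $\sigma\in[p]$. For all $c,\sigma\in[p]$ we impose five clauses:
\begin{gather*}
x_{c,\sigma}\to x_{c,\sigma-1},\\
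y_{c,\sigma}\to x_{c,\sigma-1},\qquad y_{c,\sigma}\to\neg x_{c,\sigma},\qquad
y'_{c,\sigma}\to x_{c,\sigma-1},\qquad y'_{c,\sigma}\to\neg x_{c,\sigma}.
\end{gather*}
In a satisfying assignment, the sequence $x_{c,0},\dots,x_{c,p}$ never changes from false to true, so it changes from true to false at most once. Therefore
\begin{equation}\label{eq:onehot}
\text{if $y_{c,\sigma}$ and $y'_{c,\sigma'}$ are both true, then $\sigma=\sigma'$.}
\end{equation}

There are two more collectors, $z$ and $z'$. The list of $z$ contains each $y_{c,\sigma}$ once, and the list of $z'$ contains each $y'_{c,\sigma}$ once. Thus $|Z|=5p^2+2$ and $k=5p^2\cdot2p+2p^2$. The number of agents is $n=10p^3+7p^2+2$, which is at most $p^4$ because $p\ge11$.

Identify $[p]$ with the field of $p$ elements. As $n\le p^4$, we can give the agents pairwise distinct polynomials $f_1,\dots,f_n$ of degree at most $3$; that is, we use a Reed--Solomon code~\cite{RS}. With agent $i$ we associate the following assignment, where $f_i(c)$ is read as an integer in $[p]$:
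\begin{itemize}\itemsep0pt
\item $x_{c,\sigma}$ is true if and only if $\sigma<f_i(c)$;
\item $y_{c,\sigma}$ and $y'_{c,\sigma}$ are true if and only if $\sigma=f_i(c)$.
\end{itemize}
This assignment satisfies all clauses, and it makes exactly $p$ entries true in each of the lists of $z$ and $z'$. Let $D_i$ be a demand obtained from it.

Consider a valid allocation $\pi$. If some agent is not happy, she receives at most $1/2+1/p$. Otherwise, Lemma~\ref{lem:rigid} gives a perfect matching, which we view as an assignment $\tau$ with values in $\{0,1\}$. The agent who receives a clause collector has positive utility, so $\tau$ satisfies every clause. Let $i=i_z$ and $j=i_{z'}$. Since $i\ne j$, we have $f_i(c)=f_j(c)$ for at most three values of $c$. By Lemma~\ref{lem:rigid} and \eqref{eq:onehot},
\[
u_i(\pi(i))+u_j(\pi(j))\le\frac1p\sum_{c\in[p]}\Bigl(\tau(y_{c,f_i(c)})+\tau(y'_{c,f_j(c)})\Bigr)\le\frac{p+3}{p}.
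\]
Hence one of these two agents receives at most $1/2+3/(2p)$. By Lemma~\ref{lem:share}, this proves the bound on $\rho(I)$.

It remains to draw $G$. We first draw the bipartite multigraph that has one edge between a variable and a collector for each occurrence. Place the variables $x_{c,\sigma}$ on a horizontal line, in lexicographic order of their indices. Place $y_{c,\sigma}$ above the segment from $x_{c,\sigma-1}$ to $x_{c,\sigma}$, and $y'_{c,\sigma}$ below it. The five clauses for $(c,\sigma)$ subdivide the five edges of the two resulting triangles. Put $z$ above the whole picture and $z'$ below it, and draw parallel edges side by side. This drawing is connected and has no crossings.

Now replace each variable by a small circle, and place its tokens where its edges meet the circle. Assign the pairs of edges of its cycle to the occurrences in this cyclic order. Then the terminals can be placed on the circle between the tokens, which gives a plane drawing of the connected graph $G$.
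\end{proof}

\section{Ordinal Guarantees}
So far we have only shown that \emph{one} agent is treated badly. We now show that this may be unavoidable for a constant fraction of the agents. The idea is to make many copies of the decisions and to tie them together along an expander.

We use the following fact~\cite{Bollobas}: there is a constant $\eta\in(0,1/2]$ such that, for infinitely many $r$, some $3$-regular graph on $r$ vertices has at least $\eta|S|$ edges leaving every set $S$ of at most $r/2$ vertices.

\begin{theorem}\label{thm:robust}
For every $\eps\in(0,1/2)$ there are $\delta>0$ and $\Delta$ with the following property. For infinitely many $n$ there is an instance with $n$ agents, on a graph of maximum degree at most $\Delta$, in which every valid allocation leaves at least $\delta n$ agents with at most $1/2+\eps$ of their maximin shares.
\end{theorem}
\begin{proof}
Let $L=\lceil\eps^{-2}\rceil$. For an integer $g\ge1/\eps$, put $C=6g^2+5g+1$ and $t=4LC$. If $g$ is large enough, there are words $w_1,\dots,w_t\in\{0,1\}^g$ such that
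\begin{equation}\label{eq:code2}
\text{no $\xi\in\{0,1\}^g$ agrees with $w_j$ in more than $(1/2+\eps)g$ positions for $L$ indices $j$.}
\end{equation}
Indeed, by Hoeffding's inequality, independent random words violate \eqref{eq:code2} with probability at most $2^gt^Le^{-2\eps^2gL}\le t^L(2/e^2)^g$, which tends to $0$. Fix such a $g$ and such words.

Let $\Gamma$ be a $3$-regular graph as above, with $r\ge4L^2$ vertices. We define a Boolean scheme with a variable $x_{s,c}$ for each $s\in V(\Gamma)$ and $c\in[g]$, and with the following collectors.
\begin{itemize}\itemsep0pt
\item For each edge $\{s,s'\}$ of $\Gamma$ and each $c\in[g]$, there are clause collectors for $x_{s,c}\to x_{s',c}$ and for $x_{s',c}\to x_{s,c}$.
\item For each $s\in V(\Gamma)$, there is a collector $z_s$ whose list contains $x_{s,c}$ and $\neg x_{s,c}$ once for every $c\in[g]$.
\end{itemize}
We have $|Z|=3rg+r$ and $k=6rg^2+2rg$, so $n=Cr$. The graph $G$ is connected and has maximum degree $2g$. Each variable occurs in the lists of seven collectors.

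Distribute the $t$ words among the agents as evenly as possible. An agent with word $w_j$ obtains her demand from the assignment that sets $x_{s,c}=w_j(c)$ for all $s$ and $c$. This assignment satisfies all clauses and makes exactly $g$ entries true in the list of each $z_s$. Each index $j$ is used by at most $\lceil r/(4L)\rceil$ agents. So by \eqref{eq:code2}, for every $\xi\in\{0,1\}^g$, the number of agents whose word agrees with $\xi$ in more than $(1/2+\eps)g$ positions is at most
\begin{equation}\label{eq:few}
(L-1)\Bigl(\frac{r}{4L}+1\Bigr)\le\frac r4.
\end{equation}

Consider a valid allocation in which exactly $f$ agents receive at most $1/2+\eps$. We call the other agents and their bundles \emph{successful}. Successful agents are happy, because $g\ge1/\eps$. We now repeat the counting in Lemma~\ref{lem:rigid}, keeping track of $f$.

Among the successful bundles with no collector, let $P$ have exactly two terminals and let $T$ have more. By Lemma~\ref{lem:bundles}(a), $P+T\ge n-f-|Z|=k-f$. Also $2P+3T\le2k$, and hence $P\ge k-3f$. So at most $6f$ terminals lie outside these $P$ bundles; we call them \emph{loose}. A variable is \emph{broken} if its cycle has a loose terminal. If a variable is not broken, the $P$ bundles define a perfect matching of its cycle, and thus a truth value. We give the broken variables arbitrary values.

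Since $P+T\le k$, at least $|Z|-f$ successful bundles contain a collector. Hence at least $|Z|-2f$ successful bundles contain exactly one. Call a collector \emph{good} if it lies in a successful bundle with no terminal and no other collector, and no variable in its list is broken. A terminal in a bundle with a collector is loose. So the number $b$ of collectors that are not good satisfies
\[
b\le2f+6f+7\cdot6f=50f.
\]
By Lemma~\ref{lem:bundles}, the bundle of a good collector contains only that collector and tokens of true entries of its list. This has two consequences. First, the clause of every good clause collector is satisfied. Second, let $\xi_s\in\{0,1\}^g$ be the vector of values of $x_{s,1},\dots,x_{s,g}$. If $z_s$ is good, then the word of its owner agrees with $\xi_s$ in more than $(1/2+\eps)g$ positions.

Suppose that $b<\eta r/2$. Partition the vertices $s$ of $\Gamma$ into classes according to $\xi_s$. Each edge between different classes gives rise to its own violated clause, so there are at most $b$ such edges. If every class had at most $r/2$ vertices, there would be at least $\eta r/2$ of them. Hence some vector $\xi$ equals $\xi_s$ for more than $r/2$ vertices $s$. As $b<r/4$, the collector $z_s$ is good for more than $r/4$ of these vertices. The owners of these collectors are distinct, which contradicts \eqref{eq:few}.

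Thus $f\ge b/50\ge\eta r/100$. All shares equal $1$ by Lemma~\ref{lem:share}, so the theorem holds with $\delta=\eta/(100C)$ and $\Delta=2g$.
\end{proof}

\begin{cor}\label{cor:ordinal}
For every $\eps\in(0,1/2)$ there is a $\delta>0$ such that the following holds for infinitely many $n$. There are an instance $I$ with $n$ agents and an integer $d\ge(1+\delta)n$ such that every valid allocation gives some agent $i$ at most $(1/2+\eps)\,\MMS_i^d(I)$, where $\MMS^d_i(I)>0$.
\end{cor}
\begin{proof}
Take an instance from Theorem~\ref{thm:robust} with $d$ agents, and keep any $n=\lfloor(1-\delta)d\rfloor+1$ of them. Their $1$-out-of-$d$ shares equal $1$, and $d\ge(1+\delta)n$ when $d$ is large. Fewer than $\delta d$ agents were removed. So an allocation that gives each remaining agent more than $1/2+\eps$ would contradict Theorem~\ref{thm:robust}.
\end{proof}

\section{Small Items and Divisible Resources}
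Our instances contain items that are worth half of a share. Without a graph, the guarantee approaches $1$ as the items become small. This is not the case in our setting, even if the resource is divisible.

In \emph{graphical cake cutting}, each edge is a divisible interval. The agents receive connected pieces, and no point may belong to two pieces. Shares are defined by choosing the required number of disjoint connected pieces~\cite{ESS,BHS}. The next proof adapts the pendant-edge construction of Bei et al.~\cite[Proposition~3.1]{BHS}.

\begin{prop}\label{prop:small}
The bounds in Theorems~\ref{thm:main}, \ref{thm:planar} and~\ref{thm:robust} and in Corollary~\ref{cor:ordinal} also hold when all item values are in $\{0,1\}$, and in graphical cake cutting with additive utilities. Planarity, bounded treewidth and bounded degree are preserved.
\end{prop}
\begin{proof}
Let $I$ be an instance built from a scheme, with item set $V$. Attach $g$ new leaves to each terminal and two new leaves to each token. Agent $i$ has value $1$ for each leaf attached to a terminal or to a token $t_e$ with $e\in D_i$, and value $0$ for everything else. Thus the leaves at $v\in V$ are worth $2g\cdot u_i(v)$ to her. Her total value is $2gn$. Adding the leaves to the partition in Lemma~\ref{lem:share} shows that her share is $2g$.

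Take a valid allocation $\pi'$ of the new instance. Then $\pi(i)=\pi'(i)\cap V$ defines a valid allocation of $I$. If $\pi(i)$ is empty, then $\pi'(i)$ has at most one item and is worth at most half of a share. Otherwise, every leaf in $\pi'(i)$ is attached to a vertex of $\pi(i)$, so $\pi'(i)$ is worth at most $2g\cdot u_i(\pi(i))$. Hence an agent who gets more than half of her share in $\pi'$ gets at least the same fraction of her share in $\pi$. This transfers the three theorems, and the corollary follows as before.

For graphical cakes we use the same graph, and spread the value of each new leaf uniformly over its edge. The shares are again $2g$. A connected piece that avoids $V$ lies within one edge and is worth at most $1$. If a connected piece meets $V$, then its vertices in $V$ form a connected set in $G$, and it can enter a pendant edge only through one of these vertices. The same argument therefore applies.
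\end{proof}

In the resulting instances with indivisible items, every item is worth at most a fraction $1/(2g)$ of a share.

\section{Conclusions and Future Work}
We have shown that connected allocations cannot guarantee more than half of the maximin share. This remains true for planar graphs, for arbitrarily small items, and if $o(n)$ agents may be disregarded. In particular, the constant in the question of Bla\v{z}ej et al.~\cite{BDLPR} is at most $1/2$, and general graphs are strictly worse than cycles and complete graphs.

Several questions remain. Our planar instances approach $1/2$ at rate $O(n^{-1/3})$, and we do not know whether the rate $O(1/n)$ is possible in the plane. The degrees of our collectors grow as the ratio approaches $1/2$, so it would be interesting to determine the best guarantee for grids and for graphs of maximum degree three. One can also ask for the largest constant $\delta$ such that $1$-out-of-$(1+\delta)n$ shares may be unattainable. Finally, our argument relies on agents needing the tokens that connect their terminals, and we do not know whether it has a counterpart for chores.

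\end{document}
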